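\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\pcf}{\chi_{\mathrm{pcf}}}
\newcommand{\chp}{\mathrm{ch}_{\mathrm{pcf}}}
\newcommand{\cS}{\mathcal S}

\title{Proper Conflict-Free Coloring of Chordal Graphs\\ and Graphs of Bounded Treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A proper coloring is conflict-free if every nonisolated vertex sees some
color exactly once among its neighbors. One color beyond the clique number
$\omega$ suffices on strongly chordal graphs, whereas the general bound for
chordal graphs has been $2\omega-1$. We prove that the extremal value on
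chordal graphs is $\omega+\Theta(\sqrt\omega)$. A polynomial-time algorithm
uses at most $\omega+2\sqrt{2\omega}+O(\log\omega)$ colors, and some chordal
graphs need $\omega+2\sqrt\omega-O(1)$. For graphs of treewidth $t$ we lower
the bound from $2t+1$ to $\lfloor3t/2\rfloor+3$, and we construct graphs that
need $\lfloor4t/3\rfloor+2$ colors. We also solve both list versions exactly.
The extremal list size is $\lfloor(3\omega+1)/2\rfloor$ for chordal graphs and
$2t+1$ for treewidth $t$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A witness of a vertex in a colored graph is a neighbor whose color appears on
no other neighbor of that vertex. A proper coloring is conflict-free if all
nonisolated vertices have witnesses. Once its witness is fixed, a vertex bars
two colors from the rest of its neighborhood, its own and that of the witness.
This is why a star with two or more leaves needs three colors.

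We ask how many colors the second restriction costs on chordal graphs. Let
$\pcf(G)$ be the least number of colors in a proper conflict-free coloring of
$G$, and let $\omega$ be the clique number. A chordal graph can be built by
repeatedly joining a new vertex to a clique of at most $\omega-1$ old vertices.
That clique bars at most $2\omega-2$ colors. The bound is approached when its
members rely on many different witness colors that do not occur in the clique.
The problem is to choose the witnesses so that this happens in no clique.

The parameter is due to Fabrici et al.~\cite{FLRS}. Caro, Petru\v{s}evski, and
\v{S}krekovski asked for graph families in which its ratio to the chromatic
number is bounded~\cite{CPS}. Liu proved that $2t+1$ colors suffice for
treewidth $t$, even from lists~\cite{Liu}. This gives $2\omega-1$ for chordal
graphs, and we know of no better published bound for either class in full.
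Several subclasses need only $\omega+1$ colors. Pradhan and Sharma showed this
for block and proper interval graphs~\cite{PS}. Das and Santra extended it to
all strongly chordal graphs, and proved that deciding whether $\omega$ colors
suffice is NP-complete on undirected path graphs~\cite{DS}. For the weaker
notion of odd coloring, Kashima and Ozeki showed that $k$-trees need only
$k+O(\log k)$ colors~\cite{KO}. These results leave open whether the excess
over $\omega$ on chordal graphs is bounded, linear, or in between.

Table~\ref{tab:results} compares the new bounds with the earlier ones.

\begin{table}[ht]
\centering
\begin{tabular}{@{}lcccc@{}}
\toprule
Class & Known upper bound & Lower bound here & Upper bound here & Lists (exact)\\
\midrule
Chordal & $2\omega-1$ & $\omega+2\sqrt\omega-O(1)$
 & $\omega+2\sqrt{2\omega}+O(\log\omega)$ & $\lfloor(3\omega+1)/2\rfloor$\\
Treewidth $t$ & $2t+1$ & $\lfloor4t/3\rfloor+2$ & $\lfloor3t/2\rfloor+3$ & $2t+1$\\
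\bottomrule
\end{tabular}
\caption{Worst-case number of colors in a proper conflict-free coloring. The
known bounds, and the upper bound in the last entry, are from~\cite{Liu}.}
\label{tab:results}
\end{table}

\medskip
\noindent\textbf{Our results}
\begin{enumerate}[leftmargin=*]
\item \textbf{Chordal graphs.}
The largest value of $\pcf$ on chordal graphs with clique number $\omega$ is
$\omega+\Theta(\sqrt\omega)$ (Theorems~\ref{thm:chordal-upper}
and~\ref{thm:chordal-lower}). The upper bound is constructive, so the optimum
can be approximated within an additive $O(\sqrt\omega)$ in polynomial time.
The additive-one bound already fails for $\omega=3$.

\item \textbf{Bounded treewidth.}
Every graph of treewidth $t$ can be colored with $\lfloor3t/2\rfloor+3$ colors,
and some need $\lfloor4t/3\rfloor+2$ (Theorems~\ref{thm:tw-upper}
and~\ref{thm:tw-lower}). Thus the chordal bound does not pass to subgraphs,
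and $K_h$-minor-free graphs can need $4h/3-O(1)$ colors.

\item \textbf{List colorings.}
We determine the extremal list size in both classes
(Theorem~\ref{thm:lists}). Liu's list bound is tight for every treewidth, and
neither of our upper bounds for ordinary colorings extends to lists.
\end{enumerate}

Several ingredients come from earlier work. Greedy coloring that protects one
witness color per vertex appears in~\cite{CLS,Hick,Liu}. Das and Santra count
the witness colors that a clique must omit~\cite{DS}. Reserving a color for a
sparse set of witnesses goes back to the distance-three sets of Abel et
al.~\cite{Abel}, which Jim\'enez, Lintzmayer, and Sambinelli applied to proper
conflict-free coloring~\cite{JLS}. Reusing colors inside a bag was used for
improper colorings and pathwidth in~\cite{BKM}. We also use the heavy-path rule
of Sleator and Tarjan~\cite{ST}. The main new point is that a vertex which no
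reserved color can serve has all its later neighbors dominated by each of
several disjoint sets, and one of those sets is small.

Section~\ref{sec:prelim} fixes the notation. Sections~\ref{sec:upper}
and~\ref{sec:lower} prove the two bounds for chordal graphs.
Section~\ref{sec:tw} treats treewidth, and Section~\ref{sec:lists} treats
lists. Section~\ref{sec:conclusion} records what remains undetermined.

\section{Notation and preliminaries}
\label{sec:prelim}

Graphs are finite and simple, and $[k]=\{1,\dots,k\}$. We abbreviate proper
conflict-free to PCF. Given a coloring $c$ and a chosen witness $f(x)$ of $x$,
the \emph{witness color} of $x$ is $w(x)=c(f(x))$. It differs from $c(x)$. We
write $\chp(G)$ for the least $k$ such that $G$ has a PCF coloring from every
assignment of lists of size $k$. Components can be colored separately, so all
upper bounds are proved for connected graphs with at least two vertices.

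A graph is \emph{chordal} if every induced cycle is a triangle. Equivalently,
its vertices can be ordered so that the earlier neighbors of each vertex $x$
form a clique $B(x)$. Such an order can be found in polynomial time. A graph
has \emph{treewidth} at most $t$ if it is a spanning subgraph of a chordal
graph with clique number at most $t+1$.

Fix such an order of a connected chordal graph, and put $K(x)=B(x)\cup\{x\}$.
Deleting the last vertex preserves connectivity, so $B(x)$ is nonempty for
every vertex except the first. Let the \emph{parent} $p(x)$ be the last vertex
of $B(x)$. This defines a tree rooted at the first vertex. Write $T_x$ for the
vertex set of the subtree rooted at $x$, including $x$. Since $B(x)$ is a
clique, $B(x)\subseteq K(p(x))$. Induction along the tree gives three facts.
\begin{enumerate}[label=(T\arabic*),leftmargin=*]
\item Every vertex of $B(x)$ is an ancestor of $x$. Hence all neighbors of $x$
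lie in $T_x\cup B(x)$.
\item If $y\in B(x)$, then $y\in B(u)$ for every $u\ne y$ on the tree path from
$y$ to $x$.
\item If $x\in T_u$, then $T_x\cup B(x)\subseteq T_u\cup B(u)$.
\end{enumerate}

\section{An upper bound for chordal graphs}
\label{sec:upper}

\begin{theorem}\label{thm:chordal-upper}
Every chordal graph $G$ with clique number $\omega\ge2$ satisfies
\[
\pcf(G)\le\omega+2\sqrt{2\omega}+2\log_2\omega+5 .
\]
Such a coloring can be constructed in polynomial time.
\end{theorem}

Put $t=\omega-1$ and $r=\lceil\sqrt{2t}\,\rceil$, and order $G$ as in
Section~\ref{sec:prelim}. We reserve $r$ special colors and use them to serve
as many vertices as a greedy rule allows. Each remaining vertex takes an
earlier neighbor as its witness. These choices are coordinated so that every
clique sees few of them.

\subsection{Beacons and clients}

We build sets $Z_1,\dots,Z_r$ of \emph{beacons}, sets $M_1,\dots,M_r$ of
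\emph{clients}, and a set $D$ of \emph{deferred} vertices. All start empty. A
vertex is \emph{free} while it belongs to none of them. Process the vertices
in order, skipping those that are not free at their turn. For a free vertex
$x$, look for an index $i$ and a later neighbor $z$ of $x$ that has no neighbor
in $Z_i\cup M_i$. If they exist, add $z$ to $Z_i$, move all free neighbors of
$z$ to $M_i$, and call $x$ the \emph{owner} of $z$. Otherwise add $x$ to $D$.
A client may later become a beacon, and it then stays in its client set.

At all times, no free vertex is adjacent to a beacon. In particular, the vertex
$z$ above was not yet a beacon, and the new clients had no beacon neighbor. It
follows that the $Z_i$ are disjoint independent sets, the $M_i$ are disjoint,
and each vertex of $M_i$ has exactly one neighbor in $Z_i$. We call that
neighbor its beacon. The owner of a vertex of $Z_i$ lies in $M_i$, and no
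vertex owns two beacons.

A vertex can become a beacon only before its own turn. Thus no owner is a
beacon, and $B(x)$ contains no beacon when $x\in D$. The root is not deferred,
because all the sets are empty at its turn.

\begin{lemma}\label{lem:cover}
Let $x\in D$, let $z$ be a later neighbor of $x$, and let $i\in[r]$. Then
$B(z)$ contains a vertex of $M_i$ whose beacon has an owner preceding $x$.
\end{lemma}
\begin{proof}
Consider the sets as they stand at the turn of $x$. All owners at that moment
precede $x$, so it is enough to find a vertex of $B(z)\cap M_i$. Since $x$ was
deferred, $z$ has a neighbor in $Z_i\cup M_i$.

Suppose first that $z$ is adjacent to some $b\in Z_i$, with owner $o$. The free
vertex $x$ is neither equal nor adjacent to $b$. As $x$ lies in the clique
$B(z)$, the vertex $b$ does not. Hence $z$ and $o$ both lie in $B(b)$. Since
$o$ precedes $z$, we get $o\in B(z)\cap M_i$.

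Otherwise $z$ has a neighbor $u\in M_i$ and no neighbor in $Z_i$. We are done
if $u$ precedes $z$, so assume $z\in B(u)$. Let $b$ be the beacon of $u$, with
owner $o$. We have $b\ne z$ because $z$ is adjacent to the free vertex $x$.
Since $b$ is not adjacent to $z$, it is not in $B(u)$. Hence $u,o\in B(b)$. As
$o$ precedes $u$, both $o$ and $z$ lie in $B(u)$. Again $o\in B(z)\cap M_i$.
\end{proof}

\subsection{Phases}

We partition the nonroot vertices into subtrees called \emph{phases}. Each
child of the root is the top of a phase. The phase with top $a$ is defined as
follows.

Call a beacon \emph{old} if its owner precedes $a$. Call $u\in T_a$
\emph{waiting} if $T_u\cup B(u)$ contains an old beacon. By (T3), an ancestor
in $T_a$ of a waiting vertex is waiting. For each topmost nonwaiting vertex
$u\in T_a$, choose an index $i(u)$ with $|B(u)\cap M_{i(u)}|\le t/r$. This is
possible because the client sets are disjoint. Put
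\[
Y_u=\bigl(B(u)\cap M_{i(u)}\bigr)\cup\{p(u)\}\subseteq B(u).
\]
The phase consists of the waiting vertices together with, for each such $u$,
all $z\in T_u$ for which $B(z)$ meets $Y_u$. The latter vertices include $u$
and form a subtree by (T2). So the phase is a subtree containing $a$. Every
vertex outside the phase whose parent is in it becomes the top of a new phase.

\begin{lemma}\label{lem:two-phases}
For each vertex $v$, the set $B(v)\cap D$ meets at most two phases.
\end{lemma}
\begin{proof}
Let $a$ and $z$ be the tops of consecutive phases on a path from the root. We
claim that no deferred vertex of $B(z)$ precedes $a$. By (T1) and (T2), it
follows that $B(v)\cap D$ lies in the phase of $v$ and the phase just above it.

The vertex $z$ lies in $T_u$ for a topmost nonwaiting vertex $u$ of $T_a$, and
$B(z)\cap Y_u=\varnothing$. Suppose $x\in B(z)\cap D$ precedes $a$. By
Lemma~\ref{lem:cover}, there is a vertex $y\in B(z)\cap M_{i(u)}$ whose beacon
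is old. If $y$ is a proper ancestor of $u$, then (T2) gives $y\in B(u)$, and so
$y\in Y_u$. This is impossible. Hence $y\in T_u$. By (T1) and (T3), its beacon
lies in $T_u\cup B(u)$. Then $u$ is waiting, a contradiction.
\end{proof}

\begin{lemma}\label{lem:few}
Put $\lambda=\lfloor t/r\rfloor+\lfloor\log_2t\rfloor+2$. One can choose
$f(x)\in B(x)$ for every $x\in D$ so that, on each path from the root, $f$
takes at most $\lambda$ values on the deferred vertices of any one phase.
\end{lemma}
\begin{proof}
Fix a phase with top $a$. A nonwaiting deferred vertex $x$ of the phase lies in
$T_u$ for one topmost nonwaiting vertex $u$. Choose $f(x)\in B(x)\cap Y_u$. A
path from the root meets at most one such $u$, so these choices contribute at
most $\lfloor t/r\rfloor+1$ values.

For $v\in T_a$, let $n(v)$ count the old beacons in $T_v$. The owner of such a
beacon is a proper ancestor of $a$, and it lies in $B(v)$ by (T2). Distinct
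beacons have distinct owners, so $n(a)\le t$. Whenever $n(v)>0$, define an old
beacon $\beta(v)\in T_v$ as follows. If some child of $v$ has a positive count,
choose a child $v'$ with the largest count and put $\beta(v)=\beta(v')$.
Otherwise put $\beta(v)=v$. Along a downward path, $\beta$ can change only on a
step to a child that was not chosen. Such a step at least halves the count.
Thus $\beta$ takes at most $\lfloor\log_2t\rfloor+1$ values on the path.

Let $x$ be a waiting deferred vertex. All old beacons existed at its turn, when
it was free, so $B(x)$ contains none of them. Hence $n(x)>0$. Let $f(x)$ be the
owner of $\beta(x)$, which lies in $B(x)$ as noted above.
\end{proof}

\begin{algorithm}[t]
\DontPrintSemicolon
\KwIn{A connected chordal graph $G$ with clique number $\omega\ge2$.}
\KwOut{A PCF coloring with at most $\omega+r+2\lambda$ colors.}
Order the vertices and compute the sets $Z_i$, $M_i$, and $D$\;
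Build the phases and choose $f$ on $D$ by Lemma~\ref{lem:few}\;
For each beacon $z$, let $f(z)$ be its owner\;
Give the $i$th special color to all vertices of $Z_i$\;
\ForEach{vertex $x$ that is not a beacon, in order}{
Give $x$ one of $\omega+2\lambda$ ordinary colors, avoiding the colors on
$B(x)$ and the color of $f(y)$ for every beacon or deferred vertex $y\in B(x)$\;
}
\caption{PCF coloring of a chordal graph.}
\label{alg:chordal}
\end{algorithm}

\subsection{Correctness and running time}

\begin{proof}[Proof of Theorem~\ref{thm:chordal-upper}]
Run Algorithm~\ref{alg:chordal}. Each vertex $f(y)$ precedes $y$ and is not a
beacon, so it has an ordinary color by the time that color is needed.

We count the ordinary colors forbidden at $x$. Charge to each beacon of $B(x)$
the color of its owner, and to each other vertex of $B(x)$ its own color. This
accounts for at most $t$ colors. The remaining forbidden colors are those of
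$f(y)$ for $y\in B(x)\cap D$. By Lemmas~\ref{lem:two-phases} and~\ref{lem:few},
there are at most $2\lambda$ of them. One of the $t+1+2\lambda$ ordinary colors
is therefore available.

The coloring is proper. A client in $M_i$ sees the $i$th special color exactly
once. Every other vertex $y$ is a beacon or is deferred. Its earlier neighbors
form a clique containing $f(y)$, and its later neighbors avoid the color of
$f(y)$. Thus $f(y)$ is a witness for $y$.

Finally, $r+2t/r\le2\sqrt{2t}+1$, so
$\omega+r+2\lambda\le\omega+2\sqrt{2t}+2\log_2t+5$. Every step consists of
polynomially many adjacency tests and traversals of the tree.
\end{proof}

\section{A lower bound for chordal graphs}
\label{sec:lower}

\begin{theorem}\label{thm:chordal-lower}
For every $\omega\ge2$, there is a chordal graph $G$ with clique number
$\omega$ and
\[
\pcf(G)\ge\omega+\lfloor\sqrt{4\omega-3}\rfloor-1 .
\]
\end{theorem}

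For $\omega=3$ the bound is five, which matches Liu's upper bound. All lower
bounds in this paper use one construction. It contains every way of adding
vertices subject to a system of rules. Given a coloring, we then walk through
it adaptively until we reach a contradiction.

\subsection{A universal graph}

Fix positive integers $t,k$ and a finite set $\Gamma$ of at least $k$ colors.
Put $N=(t+2)^3$. We build a rooted tree of depth $N$, one level at a time. Its
nonroot nodes will be the vertices of a graph. Each node $u$ carries a set
$K(u)$, which is empty at the root. Each nonroot node also carries a set
$\cS(u)$ of rules and a list $L(u)$.

A \emph{move} at $u$ is a quadruple $(B,A,\cS,L)$. Here
$A\subseteq B\subseteq K(u)$ and $|B|\le t$, the list $L$ is a $k$-element
subset of $\Gamma$, and $\cS$ is a set of pairs $(S,\gamma)$ with
$S\subseteq B$ and $\gamma\in\Gamma$. These pairs are the \emph{rules}. The
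move is \emph{legal} if
\begin{equation}\label{eq:legal}
A\cap S\ne\varnothing\qquad\text{whenever }y\in A,\ (S,\gamma)\in\cS(y),
\text{ and }\gamma\in L .
\end{equation}
So a rule $(S,\gamma)$ at $y$ says that every later neighbor of $y$ which could
take color $\gamma$ must have a neighbor in $S$.

For each node $u$ of depth less than $N$ and each legal move at $u$, create
$t+1$ children $x$. Give each of them $K(x)=B\cup\{x\}$, $\cS(x)=\cS$, and
$L(x)=L$, and join it to the vertices of $A$. Call the resulting finite graph
$U$. Let $U^*$ be the graph obtained when only moves with $A=B$ are permitted.

Joining each $x$ to all of its set $B$ turns every $K(x)$ into a clique, by
induction on depth. It gives a chordal graph with clique number at most $t+1$.
Hence $U$ has treewidth at most $t$, and $U^*$ is chordal. Moves without rules
produce a clique of size $t+1$, so the clique number of $U^*$ is exactly $t+1$.

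Suppose one of these graphs has a PCF coloring $c$ from its lists, and fix a
witness for each nonisolated vertex. We say that $y$ \emph{holds} the colors
$c(y)$ and $w(y)$.

\begin{lemma}\label{lem:play}
Every legal move $(B,A,\cS,L)$ at a node of depth less than $N$ has a
corresponding child $x$ with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item No vertex of $A$ holds $c(x)$.
\item Suppose $(S,\gamma)\in\cS$, every vertex of $S$ holds $\gamma$, and no
vertex of $A$ has color $\gamma$. Then $\gamma$ is not the witness color of $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
The vertices of $B$ have at most $t$ chosen witnesses. Among the $t+1$
children, take one whose subtree contains none of them. If a vertex $z$ of this
subtree is adjacent to $y\in B$, then $c(z)\ne c(y)$ by properness. Also
$c(z)\ne w(y)$, since $z$ is not the witness of $y$. Taking $z=x$ gives (a).

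In (b), a neighbor $z$ of $x$ with color $\gamma$ is not in $A$, so it is a
descendant of $x$. We have $\gamma\in L(z)$, and \eqref{eq:legal} makes $z$
adjacent to a vertex of $S$. That vertex holds $\gamma$, a contradiction.
\end{proof}

To \emph{play} a move is to pass to this child. Each play begins at the root
and has fewer than $N$ moves. A vertex played with $A\ne\varnothing$ is
nonisolated. So is a vertex $x$ played without rules, since a move with
$A=B=\{x\}$ is then legal. These two cases cover all plays below but one, which
is checked where it occurs. When $\Gamma=[k]$, every list is $\Gamma$ and we
omit it from the move.

\subsection{Accumulating witness colors}

\begin{proof}[Proof of Theorem~\ref{thm:chordal-lower}]
Put $t=\omega-1$, $g=\lfloor\sqrt{4t+1}\rfloor-1$, and $k=t+g$. Take
$\Gamma=[k]$, and suppose that $U^*$ has a PCF $k$-coloring. We will find a
clique of size $t+1$ that omits $g$ colors.

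\medskip
\noindent\textbf{The position.}
We keep a set $B\subseteq K(u)$, where $u$ is the current node. It is divided
into $s$ nonempty \emph{classes} and some \emph{spare} vertices. Put $m=g-s+1$.
The following conditions are maintained, starting from $B=\varnothing$.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item All members of a class have the same witness color, its \emph{label}.
The labels are distinct, and no vertex of $B$ is colored with a label.
\item Each spare is attached to a class of the form $\{y\}$ and has witness
color $c(y)$. A class has at most one spare.
\item Each class has at most $m$ members. It is \emph{full} if it has exactly $m$.
\item If $y\in B$ and $(S,\gamma)\in\cS(y)$, then $S$ contains a full class.
\end{enumerate}
For every $s$ we have
\begin{equation}\label{eq:size}
sm\le\lfloor(g+1)^2/4\rfloor\le t .
\end{equation}
While $s<g$ we have $m\ge2$. A class and its spare then have at most $m$
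vertices together, so $|B|\le t$.

\medskip
\noindent\textbf{One step.}
Suppose $s<g$. Play $(B,B,\cS)$, where $\cS$ contains the rule $(C,\gamma)$ for
each full class $C$ with label $\gamma$. This is legal by (iv). Let $x$ be the
new vertex and $\beta=w(x)$. By Lemma~\ref{lem:play}, $c(x)$ is not a label,
and $\beta$ is not the label of a full class. At most one vertex of the clique
$B$ has color $\beta$. Call it $y$ if it exists. We add $x$ to $B$ and make the
following update.
\begin{enumerate}[leftmargin=*]
\item If $\beta$ is the label of a class, put $x$ in that class and delete its
spare, if any.
\item If $\beta$ is not a label, and $y$ is absent or is not the only member of
a class, delete $y$ if present and create the class $\{x\}$. Now $m$ has dropped
by one. Trim every larger class to the new value of $m$.
\item If $\{y\}$ is a class without a spare, make $x$ its spare.
\item If $\{y\}$ is a class with spare $x'$, delete $y$ and replace its class by
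$\{x,x'\}$, with label $\beta$.
\end{enumerate}
Conditions (i)--(iii) are preserved in each case. In cases 1, 3, and 4, the
full classes are untouched, since a singleton is not full. In case 2, each full
class shrinks to a subset of size one less, which is full for the new value of
$m$. So (iv) is also preserved.

Consider the triple consisting of $s$, the total size of the classes, and the
number of spares. It increases lexicographically at each step, and its entries
are at most $t$. We therefore reach $s=g$ in fewer than $(t+1)^3$ steps.

\medskip
\noindent\textbf{The final clique.}
Now $m=1$. Delete the spares, so that $|B|=g\le t$ by \eqref{eq:size}.
Repeatedly play $(B,B,\varnothing)$ and add the new vertex to $B$, until $B$ has
$t+1$ vertices. These moves are legal by (iv). By (i) and
Lemma~\ref{lem:play}(a), the clique $B$ uses none of the $g$ labels. This
requires $t+1+g>k$ colors. Hence $\pcf(U^*)\ge\omega+g$.
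\end{proof}

\section{Graphs of bounded treewidth}
\label{sec:tw}

In a subgraph of a chordal graph, the vertices of $B(x)$ need not be neighbors
of $x$. This removes possible witnesses, but it lets $x$ repeat one of their
colors. The upper bound uses whichever of the two options is present.

\subsection{Pairing the vertices}

\begin{theorem}\label{thm:tw-upper}
Every graph $G$ of treewidth at most $t$ satisfies
$\pcf(G)\le\lfloor3t/2\rfloor+3$. Such a coloring can be found in polynomial
time from a chordal supergraph with clique number at most $t+1$.
\end{theorem}
\begin{proof}
Take the order, the tree, and the sets $B(x)$ and $K(x)$ from the chordal
supergraph. Adjacency and distance always refer to $G$.

Let $Z$ be a maximal set of vertices at pairwise distance at least three. Let
$M$ be the set of their neighbors, and let $R=V(G)\setminus(Z\cup M)$. Each
vertex of $M$ has exactly one neighbor in $Z$. Each vertex $x\in Z\cup R$ has a
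neighbor $a(x)\in M$, by maximality when $x\in R$. Give color $0$ to $Z$ and to
no other vertex. This provides witnesses for $M$. We first color the other
vertices from an unlimited supply of \emph{tokens}, and then merge tokens.

\medskip
\noindent\textbf{Assigning tokens.}
Give each vertex of $M$ its own token, and put $f(z)=a(z)$ for $z\in Z$. Process
the vertices in order. At each $x$ we define a set $P(x)$ of disjoint pairs in
$R\cap K(x)$. Start with those pairs of $P(p(x))$ that lie inside $B(x)$, or
with no pairs at the root. If $x\in R$, apply one of the following steps.
\begin{enumerate}[leftmargin=*]
\item If $R\cap B(x)$ has an unpaired vertex, choose one, say $y$, and add the
pair $\{x,y\}$. If $y$ is adjacent to $x$, give $x$ a new token and put
$f(x)=y$. Otherwise put $c(x)=c(y)$ and $f(x)=a(x)$.
\item If there is no unpaired vertex, give $x$ a new token and put $f(x)=a(x)$.
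\end{enumerate}
The \emph{marks} of $x$ are the token $c(x)$, if $x\notin Z$, and the token
$c(f(x))$, if $x\notin M$. Paired vertices share a mark.

Conversely, if a token created in $R$ marks two vertices of $K(x)$, then these
are paired in $P(x)$. This follows by induction along the tree. For two
vertices of $B(x)$ it is inherited from the parent. If $x$ receives an existing
token of $R$ as a mark, that token is $c(y)$ for an unpaired $y$, and so it
marks no other vertex of $B(x)$.

In particular, the token $c(x)$ of a vertex $x\in R$ marks no earlier neighbor
of $x$. It is either new or marks only the nonneighbor $y$ in $B(x)$. Since each
token of $M$ colors just one vertex, the coloring is proper and every
$f(x)\in M$ is a witness. Suppose $f(x)=y\in R$. No other vertex of $B(x)$ has
token $c(y)$. No later neighbor of $x$ has it either, because it marks $x$. Thus
$y$ is a witness for $x$.

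\medskip
\noindent\textbf{Counting marks.}
A \emph{group} at $x$ is a pair of $P(x)$ or an unpaired vertex of $R\cap K(x)$.
Restricting to $B(x)$ does not increase the number of groups. A new group is
created only in step 2, when all groups in $B(x)$ are pairs. Hence there are
always at most $\lfloor t/2\rfloor+1$ groups. A vertex of $Z\cup M$ has one
mark, an unpaired vertex has two, and a pair has at most three. The number of
marks on $K(x)$ is therefore at most
\[
q=(t+1)+\lfloor t/2\rfloor+1=\lfloor3t/2\rfloor+2 .
\]

\medskip
\noindent\textbf{Merging tokens.}
For a fixed vertex $y$, the nodes $x$ with $y\in K(x)$ form a subtree. For a
fixed token, the nodes $x$ at which it marks a vertex of $K(x)$ also form a
subtree. Indeed, the token of $a\in M$ marks only $a$ and neighbors of $a$. A
token created in $R$ passes to a further vertex $x$ only from a vertex of
$B(x)$.

Each node lies in at most $q$ of these subtrees. Color them greedily from
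$[q]$, in the order of their top nodes, so that intersecting subtrees get
different colors. Replace each token by the color of its subtree. Adjacent
vertices lie in a common set $K(x)$, so different tokens marking adjacent
vertices remain different. This preserves properness and every witness.
Together with color $0$, we have used at most $q+1$ colors.
\end{proof}

\subsection{A linear excess is necessary}

\begin{theorem}\label{thm:tw-lower}
For every $t\ge1$, some graph of treewidth at most $t$ has
$\pcf\ge\lfloor4t/3\rfloor+2$.
\end{theorem}
\begin{proof}
Put $g=\lfloor t/3\rfloor+1$, $k=t+g$, and $\Gamma=[k]$. Suppose that $U$ has a
PCF $k$-coloring. We build a set $X$ of $g$ vertices that hold $2g$ different
colors. We also ensure that the set $S$ in every rule of a vertex of $X$ meets
$X$.

\medskip
\noindent\textbf{Helpers.}
Suppose $X$ already has $j<g$ vertices, and let $\Lambda$ be the set of the $2j$
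colors they hold. For $\gamma\in\Lambda$, let $y_\gamma\in X$ hold $\gamma$. We
keep a set $H$ of \emph{helpers}, initially empty, with at most one helper
$h_\gamma$ for each $\gamma\in\Lambda$. A helper is \emph{temporary} if
$c(h_\gamma)=\gamma$. It is \emph{final} if $w(h_\gamma)=\gamma$ and
$c(h_\gamma)\notin\Lambda$. Every helper will be of one of these kinds, and
final helpers are kept until $X$ grows.

Play $(X\cup H,H,\cS)$, where $\cS$ contains $(\{y_\gamma,h_\gamma\},\gamma)$ for
each final helper $h_\gamma$. We have $|X\cup H|\le3j\le t$. The set in each rule
of a helper contains a final helper, so the move is legal. Let $x$ be the new
vertex. There are three outcomes.
\begin{enumerate}[leftmargin=*]
\item The color $\gamma=c(x)$ is in $\Lambda$. By Lemma~\ref{lem:play}(a),
$\gamma$ has no helper. Make $x$ its temporary helper.
\item The color $c(x)$ is outside $\Lambda$, and $\gamma=w(x)$ is in $\Lambda$.
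If $\gamma$ had a final helper, no vertex of $H$ would have color $\gamma$, and
Lemma~\ref{lem:play}(b) would be violated. Make $x$ the final helper of
$\gamma$, discarding the temporary one if there is one.
\item Both colors held by $x$ are outside $\Lambda$. Add $x$ to $X$ and discard
all helpers. The set in each rule of $x$ contains an earlier vertex of $X$.
\end{enumerate}
The first two outcomes occur at most $2j$ times each, so the third occurs within
$4j+1$ moves.

\medskip
\noindent\textbf{The last vertices.}
Once $|X|=g$, put $B=X$. Play $(B,B,\varnothing)$ a total of $t-g+1$ times,
adding each new vertex to $B$. These moves are legal because $X\subseteq B$. By
Lemma~\ref{lem:play}(a), the new vertices have different colors, none held by
$X$. This gives $2g+(t-g+1)>k$ colors, a contradiction.
\end{proof}

Graphs of treewidth at most $h-2$ have no $K_h$ minor. We obtain a lower bound
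for the minor-closed classes studied in~\cite{Liu,JLS}.

\begin{corollary}
For every $h\ge3$, some $K_h$-minor-free graph has
$\pcf\ge h+\lfloor(h-2)/3\rfloor$.
\end{corollary}

\section{List colorings}
\label{sec:lists}

Both upper bounds above rely on colors that are available at every vertex. The
next theorem shows that this is essential.

\begin{theorem}\label{thm:lists}
Let $t\ge1$. The maximum of $\chp$ over chordal graphs with clique number
$\omega=t+1$ is $\lfloor3t/2\rfloor+2=\lfloor(3\omega+1)/2\rfloor$. Its maximum
over graphs of treewidth at most $t$ is $2t+1$.
\end{theorem}
\begin{proof}
\noindent\textbf{The upper bound for chordal graphs.}
Maintain pairs as in the proof of Theorem~\ref{thm:tw-upper}, now among all
vertices. Give the first two vertices different colors, and let each be the
witness of the other. A later vertex $x$ takes its partner as witness if it is
paired at its turn, and any vertex of $B(x)$ otherwise. Paired vertices hold a
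common color, and there are at most $\lfloor t/2\rfloor+1$ groups. So $B(x)$
holds at most $t+\lfloor t/2\rfloor+1$ colors. Give $x$ a color of its list
outside this set. Every vertex after the second has its witness in the clique of
its earlier neighbors, and it avoids their witness colors. The coloring is
therefore PCF.

\medskip
\noindent\textbf{The lower bound for chordal graphs.}
Put $g=\lfloor t/2\rfloor+1$ and $k=t+g$, and take $|\Gamma|=k+N$. Suppose $U^*$
has a PCF coloring from its lists. Follow the proof of
Theorem~\ref{thm:chordal-lower}, keeping only conditions (i) and (ii) and doing
no trimming. Call a color \emph{used} if it is or has been a label. In each
move, choose a list with no used color. Include a rule $(C,\gamma)$ for every
used color $\gamma$, where $C$ is the class with label $\gamma$, or is empty if
that class no longer exists.

These moves are legal, since their lists contain no color named in a rule. No
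vertex of $B$ ever has a used color. By Lemma~\ref{lem:play}(b), the witness
color of the new vertex is not used either. Hence case 1 never occurs, a label
never returns, and a class never gains a member after it is created. A class and
its spare have at most two vertices together. Thus $|B|\le2s\le t$ while $s<g$,
and the same lexicographic argument leads to $s=g$.

Keep one vertex from each class. Extend them to a clique $B$ of size $t$ by
moves without rules whose lists have no used color. Let $L$ consist of the $t$
colors on $B$ and the $g$ current labels. If a rule $(S,\gamma)$ of a vertex of
$B$ has $\gamma\in L$, then $\gamma$ is a current label and $S$ contains the
vertex kept from its class. So $(B,B,\varnothing,L)$ is legal. Every color of
$L$ is held by a vertex of $B$, contrary to Lemma~\ref{lem:play}(a).

\medskip
\noindent\textbf{Treewidth.}
Liu proved that $\chp(G)\le2t+1$ when $G$ has treewidth at most $t$~\cite{Liu}.
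For the lower bound, take $k=2t$ and $|\Gamma|=4t$, and suppose $U$ has a PCF
coloring from its lists. We play vertices $x_1,\dots,x_t$. For $x_j$, use
$B=\{x_1,\dots,x_{j-1}\}$, $A=\varnothing$, and a list avoiding all colors held
by $B$. Include the rule $(\{x_i\},\gamma)$ whenever $i<j$ and $x_i$ holds
$\gamma$. The vertex $x_j$ is nonisolated, because a move with
$A=B=\{x_1,\dots,x_j\}$ is legal at $x_j$. By the choice of list and
Lemma~\ref{lem:play}(b), both colors held by $x_j$ are new. Finally, play
$A=B=\{x_1,\dots,x_t\}$ with the list of the $2t$ colors these vertices hold.
This contradicts Lemma~\ref{lem:play}(a).
\end{proof}

\section{Concluding questions}
\label{sec:conclusion}

The order of the excess over $\omega$ on chordal graphs is now known, but we
have not found its leading constant. Our bounds place it between $2$ and
$2\sqrt2$. For treewidth, the leading constant lies between $4/3$ and $3/2$ and
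is also undetermined. Planar graphs have unbounded treewidth, so these results
do not settle the six-color conjecture of Fabrici et al.~\cite{FLRS}, where the
best bound is seven~\cite{JLS}.

The graphs in Theorem~\ref{thm:chordal-lower} are very large compared with their
clique number, and they give no hardness result. Can $\pcf$ be approximated
within an additive constant on chordal graphs in polynomial time? It is also
natural to ask whether the excess is bounded on undirected path graphs, the
class for which Das and Santra proved that exact optimization is hard~\cite{DS}.

\end{document}
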